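\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}{\operatorname{hull}}

\begin{document}

\title{On a First-Order Collapse Transition for Random Walks with Bounded Site Occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice walks with at most $K$ visits to any site and purely on-site interactions. Simulations for $K\le3$ indicate no collapse transition in two dimensions and no discontinuous one in three. We prove that for large $K$ these models have a first-order collapse transition in every dimension $d\ge2$, whether or not immediate reversals are allowed. Along explicit lines in parameter space the free energy has a kink. Up to the kink the walk is a globule: its surface area and the correction to its free energy are both of order $n^{(d-1)/d}$. In two dimensions this gives the size exponent $\nu=1/2$. We also obtain a globule for $K=3$ on lattices of large coordination number.
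\end{abstract}
\maketitle

\section{Introduction}

A long polymer in a poor solvent forms a dense globule. Krawczyk, Prellberg, Owczarek and Rechnitzer \cite{kpor} proposed to model this by a random walk with a weight $\omega_l=e^{\beta_l}$ for each site visited $l+1$ times, and with at most $K$ visits per site. Immediate reversals are either allowed (RA) or forbidden (RF). Their simulations for $K=3$ suggested that the existence of a collapse transition depends on this choice and on the dimension.

Later work changed the picture. Bethe lattice solutions give collapse for both variants \cite{bethe}. Rodrigues and Oliveira \cite{ro} simulated much longer walks with $K=2,3$. They found only continuous transitions on the cubic lattice, and only a crossover on the square lattice. They asked whether multiple bonds per edge destroy the transition in two dimensions, or whether the coordination number is responsible.

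Rigorous results concern other models. Collapse is known for partially directed \cite{np,dhp} and prudent \cite{pt} walks, and for attractive walks without excluded volume \cite{attr}. Competing attraction and repulsion are studied in \cite{compete}. Closest to our setting, Bauerschmidt and Slade \cite{bs} found a first-order density transition for a walk with cubic on-site energy on the complete graph. We know of no proof of a globule or of a collapse transition for the models of \cite{kpor} on $\Z^d$.

Here we prove both for large $K$, for RA and RF in every $d\ge2$. In particular this covers the square and simple cubic lattices. The partition function of the globule has the stretched-exponential correction predicted by Owczarek, Prellberg and Brak \cite{opb}.

The proof is a contour argument in the spirit of Pirogov--Sinai theory \cite{ps}, with $K$ playing the role of the Kac parameter in \cite{lmp}. The walk is subject to a non-local connectivity constraint, and we have no cluster expansion for either phase. We replace the expansion by an entropy inequality and a continuity argument.

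\section{The models and the method}

\subsection{Weights}

Walks start at the origin of $\Z^d$ and have $n$ monomers, that is, $n-1$ steps. Put $r=0$ for RA, $r=1$ for RF, and $q=2d-r$. A walk with $k_x$ visits to $x$ has weight $\prod_xw_{k_x}$, where $w_0=1$, $w_k=0$ for $k>K$, and
\begin{equation}
w_k=q^{-k}\exp\bigl(-W(k)+y\,\mathbf 1_{\{k=1\}}\bigr),\qquad 1\le k\le K .
\end{equation}
Multiplying $w_k$ by $z^k$ does not change the law at fixed $n$. This is therefore the model of \cite{kpor} with $\omega_l=w_{l+1}/w_1^{l+1}$. Increasing $y$ moves along the line $\beta_l(y)=\beta_l(0)-(l+1)y$, $l\ge1$, which ends at the self-avoiding walk.

Let $Z_n(y)$ be the partition function and $\kappa(y)=\limsup n^{-1}\log Z_n(y)$. The function $\kappa$ is convex, and $y$ is conjugate to the number of singly visited sites.

Fix $0<a<1/2$ and an integer $m_*$ such that $k_*=dm_*$ lies in $[aK,(1-a)K]$. A site is \emph{light}, or of type $-$, if $k\le k_*/2$. Otherwise it is \emph{heavy}, or of type $+$. Put $D(k)=k$ for light sites and $D(k)=(k-k_*)^2/K$ for heavy sites. For a small $\eps>0$ and some $b\ge a$, we assume
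\begin{align}
&aD(k)-\eps K\le W(k)\le D(k)/a+\eps K\qquad(1\le k\le K),\tag{A}\\
&W(k)\ge bk\quad(1\le k\le k_*/2),\qquad W(1)\le1/a .\tag{B}
\end{align}
The basic example is the Domb--Joyce energy \cite{dj} with an attractive quadratic term and a repulsive cubic term,
\begin{equation}\label{cubic}
W(k)=4bk(1-k/k_*)^2,\qquad k_*=d\lfloor K/2d\rfloor .
\end{equation}
For any $b>0$ it satisfies (A) and (B), with $a$ depending only on $b$, once $K$ is large. With $b/2$ in place of $b$, so do all its small perturbations.

For finite $A\subset\Z^d$, let $\hull A$ consist of $A$ and the finite components of its complement. The \emph{surface area} $\Pi$ of a walk is the least number of boundary edges of a finite set containing it. It is at least the $\ell^\infty$ diameter of the walk. By the isoperimetric inequality,
\begin{equation}\label{iso}
2d\,(n/K)^{(d-1)/d}\le\Pi\le2dn .
\end{equation}

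Positive constants $c,C,c_i,C_i$ depend only on $d$ and $a$. We take $\eps$ small in terms of these, then $K$ large. Primed constants may also depend on $K$, $W$ and $y$. Throughout, $0\le y\le B:=1/a+\log(2d)+1$.

\subsection{Links and pairings}

We use the representation by links and pairings \cite{links}. An edge $e$ carries $m_e$ labelled links. The half-links at a site form $2d$ classes, one per edge. Each of the two ends of a walk is an extra half-link in a class of its own.

The $2k_x$ half-links at $x$ are paired. For RF, a pairing is admissible only if no pair lies within a class. The \emph{state} $X_x$ records the classes and the pairing. We join the two ends by a virtual link, so that a walk is a configuration consisting of a single loop. Each walk corresponds to $\prod_em_e!$ such configurations.

Define
\[
U_x=k_x\quad(x\text{ light}),\qquad
U_x=\frac1K\sum_{e\ni x}(m_e-m_*)^2\quad(x\text{ heavy}),
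\]
and $U(A)=\sum_{x\in A}U_x$. Always $U_x\le Ck_x\le CK$. With two auxiliary parameters $h\in\mathbb R$ and $\theta\ge1$, a state has weight
\begin{equation}
u(X_x)=w_{k_x}\,e^{hk_x-(\theta-1)U_x}\prod_{e\ni x}(m_e!)^{-1/2}.
\end{equation}
Weights multiply over sites. At $\theta=1$ this reproduces the weight of a walk, times $e^{hn}$.

\begin{lemma}\label{site}
Let $|h|\le C\eps$, and let $\bar u$ be the sum of $u$ over admissible pairings at a site with given classes. Then $\bar u\le e^{-c_1\theta U+C\eps K}$. If $k\le K$ and no class has more than $k$ members, then also $\bar u\ge e^{-C\theta U-C\eps K}$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and let $\mathcal R$ count the admissible pairings. Put
\[
g=q^{-k}\mathcal R\prod_e(m_e!)^{-1/2},\qquad
\Delta=\frac1k\sum_{e<e'}(m_e-m_{e'})^2 .
\]
Up to an additive constant, $U$ is comparable to $D(k)+\Delta$. By (A), it suffices to show that $-C\Delta-C\sqrt K\le\log g\le-c\Delta+C\sqrt K$.

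Let $m_i$ be the class sizes, including the ends. Then $\mathcal R/\prod m_i!$ is the coefficient of $\prod z_i^{m_i}$ in $\Gamma(z)^k/k!$, where $2\Gamma=(\sum z_i)^2-r\sum z_i^2$. Evaluating at $z_i=\sqrt{m_i}$ and using Stirling's formula gives $g\le K^C(\Gamma/qk)^k$. Since
\[
\Bigl(\sum_e\sqrt{m_e}\Bigr)^2=2d\sum_em_e-\sum_{e<e'}(\sqrt{m_e}-\sqrt{m_{e'}})^2,
\]
we have $\Gamma\le qk-c\Delta+C\sqrt k$, the last term accounting for ends. This proves the upper bound.

An admissible pairing exists: list the half-links class by class, and pair the $j$th with the $(j+k)$th. The number of pairings with $\ell_{ij}$ pairs between classes $i\le j$ is
\begin{equation}\label{count}
\prod_im_i!\Big/\Bigl(2^{\sum\ell_{ii}}\prod_{i\le j}\ell_{ij}!\Bigr).
\end{equation}
Hence $g\ge C^{-k}$, which suffices if $k\le C$ or $\Delta\ge ck$.

In the remaining case, pair any ends with half-links first. This costs a power of $K$, so we may assume there are no ends. Put $\pi_{ij}=1/(dq)$ for $i<j$ and $\pi_{ii}=(1-r)/(2dq)$. The vectors $\mathbf e_i+\mathbf e_j$, $i<j$, generate all integer vectors of even sum. We can therefore choose admissible $\ell_{ij}\ge0$, with the correct class sizes, within $C(\sqrt{k\Delta}+1)$ of $k\pi_{ij}$.

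Then (\ref{count}) equals $(dq)^k\prod m_i!/k!$ times a multinomial probability, which is at least $K^{-C}e^{-C\Delta}$. Finally, $\prod m_i!\ge(2k)!/(2d)^{2k}\ge k!^2d^{-2k}/(2k+1)$.
\end{proof}

The next lemma controls connectivity. It is a quantitative form of Kotzig's switching argument \cite{kotzig}.

\begin{lemma}\label{merge}
Fix any perfect matching of the $2k$ half-links at a site. At least a fraction $(ek)^{-2}$ of the admissible pairings form a single cycle with it.
\end{lemma}

\begin{proof}
Let $N_j$ count the admissible pairings that form $j$ cycles. Two pairs on different cycles can be rewired in two ways, and both merge the cycles. At least one way is admissible, since otherwise one of the original pairs would lie within a class.

Start from $j\ge2$ cycles. Choose a cycle other than one fixed longest cycle, and let $\ell$ be its number of pairs. Rewire one of its pairs with one of the at least $k/2$ pairs outside it, and give this move weight $1/\ell$. The total outgoing weight is at least $(j-1)k/2$.

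A move is determined by its result and by the stretch of $\ell$ consecutive matching arcs that formed the chosen cycle. For each $\ell$ there are at most $k$ such stretches. The incoming weight is thus at most $k(1+\log k)$, and $(j-1)N_j\le2(1+\log k)N_{j-1}$. Summing gives $\sum_jN_j\le(ek)^2N_1$.
\end{proof}

\subsection{Joining configurations}

We work on $\Z^d$ or on the torus $T=(\Z/L\Z)^d$, with $N=L^d$ sites. Put $\lambda=(a/100d)^2$. A site is \emph{bad} if $U_x\ge\lambda K$, and \emph{good} otherwise.

A good light site has $k_x\le m_*/100$. A good heavy site has $|m_e-m_*|\le aK/100d\le m_*/100$ on all its edges. Consequently, \emph{every edge joining sites of different types has a bad endpoint.}

A finite set $S$ is \emph{thick} if it is a connected union of plaquettes (unit squares). Write $\partial S$ for the sites outside $S$ adjacent to it.

\begin{lemma}\label{seal}
Let $S$ be thick and $|h|\le C\eps$. Fix a finite configuration outside $S$, good on $\partial S$ and containing no loop. Fix the positions of the ends, of which there are zero or two in total. For $s=\pm$, let $f_s$ count the sites of $\partial S$ not of type $s$. The states on $S$ that complete the configuration to a single loop visiting all of $S$ have total weight at least
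\begin{equation}\label{sealbound}
\exp\bigl\{-C_1\theta\,[\,U(\partial S)+Kf_s+\eps K|S|\,]\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $s=+$, put $m_*$ links on every edge inside $S$. For $s=-$, give each plaquette in $S$ the largest value of $m_e$ on an edge from one of its corners to $\partial S$, or $1$ if that is larger. Give each edge inside $S$ the largest value of a plaquette containing it, or $1$ if there is none.

An even number of sites of $S$ now have an odd number of half-links. Correct this by adding one link to suitable edges of a spanning tree of $S$. Every class has size at most $m_*+aK/100d+1$, so $k_x\le K$.

Before the correction, the largest inner class at each site occurred at least twice, and no other class exceeded twice its size. After the correction, no class exceeds the sum of the others by more than one. By parity, none exceeds it at all. Lemma~\ref{site} therefore applies.

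For $s=+$, a site of $S$ with no light neighbour in $\partial S$ has $U_x$ at most $C$ plus the sum of $U$ over its neighbours in $\partial S$. For $s=-$, we have $U_x\le Ck_x$, and $k_x$ is at most $C$ times one plus the largest occupancy of a site of $\partial S$ within bounded distance. In both cases $U(S)\le C[U(\partial S)+Kf_s+|S|]$.

Now take uniform pairings in $S$ and resample them one site at a time. This preserves their law. By Lemma~\ref{merge}, each step merges all loops through its site with probability at least $(eK)^{-2}$. Every loop meets $S$, and every edge inside $S$ carries a link. So a single loop results if all steps succeed. The factor $(eK)^{-2|S|}$ is absorbed in (\ref{sealbound}).
\end{proof}

\subsection{Enclosing the bad sites}

Join two bad sites if their $\ell^\infty$ distance is at most $2$, and call the resulting components \emph{clusters}. We need a parity argument of the kind used in \cite{timar}.

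Suppose $A$ contains every bad site within $\ell^\infty$ distance $2$ of it. Consider the edges that touch $A$ and join different types. Every plaquette contains an even number of them. On $\Z^d$ they are therefore exactly the sign changes of a function $\sigma^A$ with values $\pm$.

On $T$ the same holds if one closed line in each coordinate direction also contains an even number of them. This is so if $|A|<L$, because $A$ then misses such lines. It is also so if $A$ contains such lines.

For a cluster $\gamma$ in $\Z^d$, or one with $|\gamma|\le\sqrt L$ in $T$, normalise $\sigma^\gamma=+$ outside its bounding box. If all clusters are of this kind, the type of a site satisfies
\begin{equation}\label{background}
\sigma_x=\sigma_\infty\prod_\gamma\sigma^\gamma_x
\end{equation}
for a constant $\sigma_\infty$, the \emph{background sign}. On $\Z^d$ we have $\sigma_\infty=-$, so every heavy site lies in the hull of a cluster.

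Fix $\eta=\min\{1/2,c_1/2C_1\}$.

\begin{lemma}\label{enclose}
Every cluster is contained in a thick set $S$, called an \emph{enclosure}, such that:
\begin{enumerate}
\item[(i)] every bad site within $\ell^\infty$ distance $2$ of $S$ belongs to $S$;
\item[(ii)] $U(\partial S)\le\eta U(S)$ and $U(S)\ge cK|S|$;
\item[(iii)] in each component of the complement of $S$, the sites of $\partial S$ all have the same type.
\end{enumerate}
For a walk in a cube $\Lambda\subset\Z^d$ of side at least $3$, we may also require that $S\subset\Lambda$ and that no end lies in $\hull S\setminus S$. Every heavy site lies in the hull of such an enclosure whose infinite complementary component has type $-$ in (iii).
\end{lemma}

\begin{proof}
Call a connected set \emph{$\alpha$-rich} if it is a union of cubes of radii $r_i\ge2$ and
\[
U(S)\ge\alpha K\sum_i(1+\eta)^{r_i}.
\]
For a walk in $\Lambda$, use cubes centred in $\Lambda$ and intersect them with $\Lambda$. An $\alpha$-rich set has $|S|\le CU(S)/(\alpha K)$.

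The radius-$2$ cubes around a cluster form a $\lambda/4$-rich set. Take a maximal $\lambda/4$-rich superset $S$. If (i) failed, we could add a radius-$2$ cube. If $U(\partial S)>\eta U(S)$, we could increase all radii by one. So (i) and (ii) hold.

Adding radius-$2$ cubes around at most $d|S|$ sites, while keeping the set connected, reduces $\alpha$ by a bounded factor. We can then maximise again. On $T$, if $|S|\ge L$, do this once to include the $d$ coordinate lines through a site of $S$. On $\Z^d$, do it at most twice, to connect $S$ to any end in $\hull S\setminus S$ by a straight path.

In all cases $\sigma^S$ exists. Since $S$ is connected, we can normalise it to equal the type on $S\cup\partial S$. It is constant on complementary components, which gives (iii).

For the last claim, choose a cluster $\gamma$ of largest hull containing the given heavy site, and let $S\supset\gamma$ be an enclosure. Suppose that $x'\in\partial S\setminus\hull S$ is heavy. Then $x'\in\hull\gamma'$ for some cluster $\gamma'$. This cluster meets every path from $x'$ to infinity, so it has a site outside $\hull S$. By (i) it lies entirely outside $\hull S$. The connected set $\hull S\cup\{x'\}$ thus avoids $\gamma'$ and lies in $\hull\gamma'$. This contradicts the choice of $\gamma$.
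\end{proof}

Let $V^\pm$ be the union of the complementary components of type $\pm$ in (iii). Given $S$, there are at most $2^{2d|S|}$ possibilities for $V^\pm$.

There are at most $e^{\eps K}$ choices of classes at a site. Hence Lemma~\ref{site} and (ii) show that, given the states outside $S$, the states on $S$ that make it an enclosure have total weight at most
\begin{equation}\label{gain}
\exp\{-C_1\theta U(\partial S)-c_2\theta K|S|\}.
\end{equation}
We shall also use that at most $C^j$ connected sets of size $j$ contain a given site.

\section{Results}

\begin{theorem}\label{main}
Let $d\ge2$ and $0<a<1/2$. There are $\eps>0$ and $K_0$ such that, for $K\ge K_0$, for both RA and RF, and for every $W$ satisfying (A) and (B), there is $y_c\in(0,B)$ with the following properties.

(a) For $0\le y<y_c$, the limit defining $\kappa(y)$ exists, and for all $n$
\begin{equation}\label{surface}
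-C'n^{(d-1)/d}\le\log Z_n(y)-n\kappa(y)\le C'-c'n^{(d-1)/d}.
\end{equation}
Moreover, for some $t>0$,
\begin{equation}\label{area}
\langle e^{t\Pi}\rangle_n\le\exp\bigl(C'n^{(d-1)/d}\bigr).
\end{equation}

(b) The transition at $y_c$ is first order:
\begin{equation}
\kappa'(y_c-)\le\frac2{k_*},\qquad \kappa'(y_c+)\ge\frac b{b+2\log q}.
\end{equation}
\end{theorem}

By (\ref{iso}) and (\ref{area}), the surface area is of order $n^{(d-1)/d}$, except with stretched-exponentially small probability. On the square lattice the diameter and the radius of gyration are therefore of order $n^{1/2}$. The upper bound in (\ref{surface}) is impossible for the self-avoiding walk, where submultiplicativity gives $Z_n\ge e^{n\kappa}/2d$.

In the example (\ref{cubic}), with $b$ and then $K$ large, part (b) says that the fraction of monomers alone on their site jumps from nearly $0$ to nearly $1$.

We first show that a heavy and a light phase coexist on the torus. We then compare a droplet of the heavy phase with the light phase, and deduce the theorem.

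\subsection{Coexistence on the torus}

Let $\Xi$ be the total weight of configurations on $T$ that have no ends and consist of one loop or are empty. Let $\Prob$ be their law and put $p=N^{-1}\log\Xi\ge0$. Choose $h=h_L(\theta,y)$ so that
\begin{equation}\label{tune}
\E k_0=k_*/2 .
\end{equation}
The mean is strictly increasing in $h$, so $h_L$ is unique and continuous in $\theta$.

At $h=0$, Lemma~\ref{site} gives $p\le C\eps K$. The configurations with $m_e\equiv m_*$ give $p\ge hk_*-C\eps K$ for every $h$, by Lemma~\ref{seal} with $S=T$. Convexity and (\ref{tune}) give $p(0)\ge p(h_L)-h_Lk_*/2$. Together with $p\ge0$, these inequalities yield $|h_L|\le C\eps$.

Lemma~\ref{site} now gives $\Xi\,\E e^{c_1\theta U(T)}\le e^{C\eps KN}$. Thus, uniformly in $\theta$,
\begin{equation}\label{apriori}
|h_L|\le C\eps,\qquad 0\le p\le C\eps K,\qquad \E U_0\le C\eps K .
\end{equation}

Let $\Omega^\pm$ be the event that all clusters have at most $\sqrt L$ sites and the background sign is $\pm$. Let $\Prob^\pm$ be the conditional laws, which are translation invariant. Write $\gamma(x)$ for the cluster of $x$, taken to be empty if $x$ is good. We shall prove, for both signs and for $L$ large independently of $\theta$ and $y$, that
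\begin{equation}
\Prob(\Omega^\pm)\ge\tfrac13,\qquad
\E^\pm\bigl[\mathbf 1_{\{\sigma_0\ne\pm\}}+|\gamma(0)|\bigr]\le\eps .\tag{H}
\end{equation}
The main step is to show that (H) allows any region to be filled with either phase.

\begin{lemma}\label{fill}
Assume (H). Let $S$ be thick, and divide the components of $T\setminus S$ into two groups with unions $V$ and $V'$. Let $X$ be a configuration on $V$ with no loop, good on $\partial S\cap V$. There may be two ends, at fixed positions in $V\cup S$. Let $f_s$ count the sites of $\partial S\cap V$ not of type $s$. The single-loop configurations that extend $X$ and visit all of $S$ have total weight at least
\begin{equation}\label{fillbound}
u(X)\exp\Bigl\{p|V'|-C_1\theta\bigl[U(\partial S\cap V)+Kf_s\bigr]-C\theta\eps K\Bigl(|S|+\frac{L|V'|}N\Bigr)\Bigr\}.
\end{equation}
For $s=+$, suppose each configuration receives a further factor $e^{\tau j}$, where $\tau\ge0$ and $j$ sites of $V'$ are visited. Then the bound gains a factor $e^{3\tau|V'|/4}$.
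\end{lemma}

\begin{proof}
Sample $Y$ from $\Prob^s$, and let $\mathcal H$ denote Shannon entropy. Shearer's inequality \cite{shearer} states that if sets $A_i$ cover each site $j$ times, then $j\mathcal H(Y)\le\sum_i\mathcal H(Y_{A_i})$. Apply it to the translates of $V'$. Since $\mathcal H(Y)+\E^s\log u(Y)=\log(\Xi\,\Prob(\Omega^s))$, we obtain
\begin{equation}\label{entropy}
\mathcal H(Y_{V'})+\E^s\log u(Y_{V'})\ge p|V'|-\log3 .
\end{equation}

\emph{Enlarging $S$.} Each $x\in V'$ lies in a plaquette $Q_x$ disjoint from $V$. Indeed, no neighbour of a site of $V'$ lies in $V$, and $x+\mathbf e_1$ has a neighbour outside $V$ in a direction perpendicular to $\mathbf e_1$. When $x+\mathbf e_1\in S$, the latter follows from thickness.

Start with $S'=S$. If $Y_{V'}$ contains the entire loop of $Y$, first add the plaquettes $Q_x$ along a shortest path from $S$ to that loop. Then, as long as some $x\in\partial S'\cap V'$ is bad in $Y$, add $Q_x$. Using fixed rules for these choices makes $S'$ a function of $Y_{V'}$.

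Lemma~\ref{seal} applies to $S'$, with $X$ on $V$ and $Y$ on $V'\setminus S'$. Write the resulting bound (\ref{sealbound}) as $e^{-\Psi}$.

\emph{The mean cost.} The sites of $\partial S\cap V'$ contribute at most $C\theta\eps K|S|$ to $\E^s\Psi$, by (H) and (\ref{apriori}). Each site of $S'\setminus S$ contributes at most $C\theta K$. When no path is added, $|S'\setminus S|\le4\sum_{x\in\partial S}|\gamma(x)|$, and this sum has mean at most $C\eps|S|$.

A path is added with probability at most $|V'|/N$, by translation invariance. By its minimality, only boundedly many of its sites are near the loop. The clusters met there have at most $C\sqrt L$ sites in total.

For $s=-$, the rest of the path is surrounded by empty sites and costs at most $C\theta\eps KL$. For $s=+$, the sites of $S$ are empty, so by (\ref{background}) they are within distance $C\sqrt L$ of a bad site. The path then has length at most $C\sqrt L$. In either case the added cost is at most $C\theta\eps KL$ for large $L$. Hence, for any fixed $C_2$,
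\begin{equation}\label{meancost}
\E^s\bigl[\Psi+C_2\eps K|S'|\bigr]\le C_1\theta\bigl[U(\partial S\cap V)+Kf_s\bigr]+C\theta\eps K\Bigl(|S|+\frac{L|V'|}N\Bigr).
\end{equation}

\emph{Counting.} For fixed $S'$, the discarded states on $S'\setminus S$ have total weight at most $e^{C\eps K|S'|}$. The retained states and their completions give distinct configurations. Also, $\sum_{S'}e^{-\eps K|S'|}\le1$, the sum being over connected supersets of $S$. For $C_2$ large, the required total weight is therefore at least
\[
u(X)\sum_{Y_{V'}}u(Y_{V'})\,e^{-\Psi-C_2\eps K|S'|}.
\]
Jensen's inequality, (\ref{entropy}) and (\ref{meancost}) give (\ref{fillbound}).

Finally, every site of $V'$ visited by $Y$ remains visited. For $s=+$ the mean number of these sites is at least $(1-\eps)|V'|$. The same application of Jensen's inequality gives the last claim.
\end{proof}

Filling also gives an upper bound. Define
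\[
G^s(S,V)=\sum_Xu(X)\,e^{-C_1\theta U(\partial S\cap V)},
\]
summed over configurations on $V$ without ends or loops whose sites in $\partial S$ are good and of type $s$. We claim that (H) implies
\begin{equation}\label{upper}
G^s(S,V)\le\exp\{p|V|+C\theta\eps K|S|\}.
\end{equation}
Sum (\ref{fillbound}) over $X$ and compare with $\Xi=e^{p(|V|+|V'|+|S|)}$. This proves (\ref{upper}) whenever $L|V'|/N\le3|S|$.

Otherwise $|S|<L/3$, and $V$ lies in the bounding box of $S$. Take $J=\lfloor L/2|S|\rfloor$ translates of $S\cup V$ by multiples of $2|S|\mathbf e_1$. Join successive copies of $S$ by strips of plaquettes in the gaps. The resulting thick set has at most $CL$ sites, and the quantity $G^s$ for the union of the copies of $V$ is $G^s(S,V)^J$. The preceding comparison gives
\[
J\log G^s(S,V)\le Jp|V|+C\theta\eps KL .
\]
Since $J\ge L/4|S|$, this proves (\ref{upper}).

\begin{lemma}\label{coexist}
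(H) holds for all $\theta\ge1$.
\end{lemma}

\begin{proof}
Suppose (H) holds at $\theta$. A loop with an enclosure $S$ visits $S$, so its restrictions to $V^\pm$ contain no loop. By (\ref{gain}) and (\ref{upper}),
\[
\Prob(S\text{ is an enclosure})\le\Xi^{-1}\sum_{V^\pm}e^{-c_2\theta K|S|}G^+(S,V^+)G^-(S,V^-)\le e^{-cK|S|}.
\]
Every cluster has an enclosure, so $\Omega^+\cup\Omega^-$ fails with probability at most $Ne^{-cK\sqrt L}$.

On $\Omega^\pm$, a site whose type differs from $\pm$ lies in the bounding box of a cluster. It is then within $\ell^\infty$ distance $|S|$ of an enclosure $S$. Summing over $S$ bounds the expectation in (H) by $e^{-cK}<\eps$. It follows that
\begin{equation}\label{densities}
|\E^+k_0-k_*|\le0.02\,k_*,\qquad \E^-k_0\le0.02\,k_* .
\end{equation}
By (\ref{tune}), both $\Prob(\Omega^\pm)$ exceed $2/5$. Thus (H) implies the same inequalities in strict form.

For fixed $L$, the set of $\theta\in[1,\infty)$ satisfying (H) is therefore both open and closed. As $\theta\to\infty$, the law concentrates on configurations with $U\equiv0$. These are the empty one and those with $m_e\equiv m_*$. By (\ref{tune}), each of these two classes has limiting probability $1/2$. So (H) holds for large $\theta$, and hence for all $\theta\ge1$.
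\end{proof}

From now on $\theta=1$. Let $h=h_L(y)\le\tilde h=h_L(\tilde y)$. Jensen's inequality gives
\[
p(\tilde y,\tilde h)\ge p(y,h)-\frac{\log3}N+(\tilde y-y)\Prob^+(k_0=1)+(\tilde h-h)\E^+k_0 .
\]
Add the corresponding inequality with the two points exchanged and with sign $-$. By (\ref{densities}),
\[
\tilde h-h\le\frac2{k_*}\Bigl(|\tilde y-y|+\frac3N\Bigr).
\]
Along a subsequence, $h_L$ thus converges uniformly on $[0,B]$ to a function $h$ with
\begin{equation}\label{lip}
|h(y)|\le C\eps,\qquad |h(y)-h(\tilde y)|\le\frac2{k_*}|y-\tilde y| .
\end{equation}
Let $v(\xi)$ be the weight of a walk $\xi$ multiplied by $e^{h(y)n}$.

\subsection{Droplets}

Call a walk \emph{sparse} if at most $\eps n$ of its monomers lie on heavy sites.

\begin{lemma}\label{remove}
For every $y\in[0,B]$ and $t\ge0$, with sums over walks of all lengths from the origin,
\[
\sum_\xi n\,v(\xi)e^{t\Pi}\le2\sum_{\xi\ \mathrm{sparse}}n\,v(\xi)e^{t\Pi}.
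\]
\end{lemma}

\begin{proof}
Fix a cube $\Lambda$ containing the origin, and embed it in a much larger torus. Let $\mu$ be the finite measure on walks in $\Lambda$ with weight $e^{t\Pi}\prod_xw_{k_x}e^{h_Lk_x}$.

Fix $S$ and $V^\pm$ as in the last claim of Lemma~\ref{enclose}. Then $V^+\subset\hull S\subset\Lambda$, and $V^+$ contains no ends. Fix also the configuration $X$ on $V^-$ and the positions of the ends. By (\ref{gain}) and (\ref{upper}), the walks with these data have total weight, before the factor $e^{t\Pi}$, at most
\[
u(X)\exp\{p|V^+|-C_1U(\partial S\cap V^-)-(c_2-C\eps)K|S|\}.
\]
Apply Lemma~\ref{fill} with $s=-$, $V=V^-$ and $V'=V^+$. The walks that extend $X$, have the same ends and visit all of $S$ have total weight at least
\[
u(X)\exp\{p|V^+|-C_1U(\partial S\cap V^-)-C\eps K|S|\}.
\]
These walks also lie in $\Lambda$. The hull of each contains every walk of the first family. Filling the holes of a set does not increase its boundary, so $\Pi$ is at least as large in the second family.

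Summing over the data gives
\[
\mu(S\text{ is such an enclosure})\le e^{-cK|S|}\mu(x_S\text{ is visited}),
\]
where $x_S$ is the lexicographically first site of $S$. Every heavy site lies in the hull of such an enclosure, and $|\hull S|\le|S|^d$. If $n_+$ counts the monomers on heavy sites, then
\[
\int n_+\,d\mu\le K\sum_S|S|^de^{-cK|S|}\mu(x_S\text{ is visited})\le\frac\eps2\int n\,d\mu .
\]
Non-sparse walks have $n<n_+/\eps$, so they contribute at most half of $\int n\,d\mu$. Let $L\to\infty$ along the subsequence, and then let $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{lemma}\label{lower}
If $\sum_\xi v(\xi)<\infty$, then $Z_n(y)e^{h(y)n}\ge\exp(-C'n^{(d-1)/d})$ for all $n$.
\end{lemma}

\begin{proof}
Consider walks inside a cube of side $R\ge5$, with ends at two opposite face centres. For even $R$, use central sites on a common line. Such walks can be concatenated through successive cubes by single steps, and their weights multiply. The hypothesis therefore forces their total $v$-weight to be less than $1$.

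Apply Lemma~\ref{fill} with $s=+$. Take $S$ to be the two outer layers of the cube, $V'$ its interior, and $X$ empty outside it. Using $p\ge0$ and letting $L\to\infty$, we find that the walks visiting all of $S$ satisfy
\[
\sum_\xi v(\xi)e^{\tau j(\xi)}\ge\exp\bigl(\tfrac34\tau|V'|-C'R^{d-1}\bigr).
\]
Choose $\tau|V'|=4(C'R^{d-1}+1)$. The right side becomes $e^{1+\tau|V'|/2}$, while the walks with $j\le|V'|/2$ contribute at most $e^{\tau|V'|/2}$. The remaining walks thus have $v$-weight at least $e^{-\tau|V'|/2}$.

Their lengths lie in $[R^d/2,KR^d]$. Hence some length $n_R$ in this interval carries weight at least $e^{-C'R^{d-1}}$, after increasing $C'$.

To construct walks with $n$ monomers, concatenate such blocks. When $n'$ monomers remain, use $R=\lfloor(n'/K)^{1/d}\rfloor$. Once this is less than $5$, finish with a straight segment. Each block uses a fixed positive fraction of the remaining length, so $\sum R^{d-1}\le C'n^{(d-1)/d}$.
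\end{proof}

\subsection{The globule and the transition}

We can now prove Theorem~\ref{main}. Let $\kappa_{\rm sp}(y)$ be defined like $\kappa(y)$, but using only sparse walks. It is finite, convex and nondecreasing. Straight walks give
\begin{equation}\label{straight}
\kappa_{\rm sp}(y)\ge y-W(1)-\log q .
\end{equation}
Put $y_0=W(1)-b\ge0$. At $y_0$, condition (B) gives $w_k\le q^{-k}e^{-bk}$ on light sites. Condition (A) gives $w_k\le q^{-k}e^{2\eps k/a}$ on heavy sites. There are at most $Cq^n$ walks, so
\begin{equation}\label{subcrit}
\kappa_{\rm sp}(y_0)\le-b+C\eps .
\end{equation}
By (\ref{lip}), the continuous function $\kappa_{\rm sp}+h$ is negative on $[0,y_0]$ and positive at $B$. Let $y_c$ be its first zero.

For $y<y_c$, the $v$-weight of sparse walks decays exponentially in $n$. Since $\Pi\le2dn$, Lemma~\ref{remove} gives, for some $t>0$,
\begin{equation}\label{summable}
\sum_nZ_n(y)\,e^{h(y)n}\langle e^{t\Pi}\rangle_n<\infty .
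\end{equation}
Lemma~\ref{lower} now applies. Together with (\ref{summable}), it shows that $n^{-1}\log Z_n(y)\to-h(y)$. The same two bounds and (\ref{iso}) give (\ref{surface}) and (\ref{area}). This proves (a).

By continuity, $\kappa=-h$ on $[0,y_c]$. Hence $\kappa'(y_c-)\le2/k_*$, by (\ref{lip}).

On the other side, $\kappa\ge\kappa_{\rm sp}$ everywhere, with equality at $y_c$. Also $|\kappa_{\rm sp}(y_c)|\le C\eps$, so (\ref{straight}) gives $y_c-y_0\le b+\log q+C\eps$. Convexity and (\ref{subcrit}) yield
\[
\kappa'(y_c+)\ge\kappa_{\rm sp}'(y_c+)\ge\frac{\kappa_{\rm sp}(y_c)-\kappa_{\rm sp}(y_0)}{y_c-y_0}\ge\frac{b-C\eps}{b+\log q+C\eps}\ge\frac b{b+2\log q}.
\]
This proves (b).\qed

\subsection{$K=3$ at large coordination number}

Replace each site of $\Z^d$ by $M$ copies, and join all copies of neighbouring sites. This gives a $d$-dimensional vertex-transitive lattice of coordination number $2dM$. Consider the RA model with $K=3$ on it, and put
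\[
\Phi(z)=1+z+\omega_1z^2/2+\omega_2z^3/6 .
\]

\begin{corollary}
Suppose $\Phi(z)>e^z$ for some $z>0$. This holds for every $\beta_1>0$, and for every $\beta_1$ when $\beta_2$ is large. Then (\ref{surface}) and (\ref{area}) hold for all large $M$, with $\Pi$ measured on the projection to $\Z^d$.
\end{corollary}

\begin{proof}
Let $A=\max_{z>0}z^{-1}\log\Phi(z)>1$. Summing over the copies shows that the projected walk is the RA model on $\Z^d$ with at most $3M$ visits per site, $y=0$, and
\[
e^{-W(k)}=(MA)^{-k}\,k!\,[z^k]\Phi(z)^M .
\]
The coefficient is a sum of polynomially many multinomial terms. Stirling's formula gives $W(k)=MF(k/M)+o(M)$ uniformly in $k$, where
\[
F(\rho)=\sup_{z>0}\bigl[\rho\log(eAz/\rho)-\log\Phi(z)\bigr]\ge\rho-\log\Phi(\rho/A)\ge0 .
\]
The function $F$ is continuous on $[0,3]$ and smooth on $(0,3)$. Since $\Phi(z)\ge1+z$, we have $F(\rho)\le\rho\log(eA)$ for $\rho<1$.

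The function $e^{Az}-\Phi(z)$ has positive fourth derivative, so it has at most four real zeros, counted with multiplicity. It has a simple zero at $0$ and is nonnegative for $z>0$. It therefore has exactly one positive zero $z_*$, which is double.

At $\rho_*=Az_*=z_*\Phi'(z_*)/\Phi(z_*)\in(0,3)$, the supremum is attained at $z_*$, so $F(\rho_*)=0$. Thus $F$ is comparable to $\rho$ on $[0,\rho_*/2]$ and to $(\rho-\rho_*)^2$ on $[\rho_*/2,3]$. This gives (A), with $k_*$ the multiple of $d$ nearest to $M\rho_*$, and with $a$ independent of $M$.

Finally, bounding the coefficient by $\Phi(z)^M/z^k$ gives $W(k)\ge MF(k/M)-\log(e\sqrt k)$. For fixed $k$, we have $W(k)\to k\log A$ as $M\to\infty$. These two facts give (B), after decreasing $a$ if necessary. Theorem~\ref{main}(a) applies.
\end{proof}

\section{Conclusion}

Walks with on-site interactions and a large occupancy bound have a globule phase and a first-order collapse transition. This holds for RA2, RF2, RA3 and RF3 alike, and in all higher dimensions. Neither immediate reversals nor multiple bonds per edge rule out collapse in two dimensions, and the transition in this class need not be continuous. For $K=3$, a two-dimensional globule exists once the coordination number is large.

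We have not computed $K_0$, and the case $K=3$ on the square and cubic lattices themselves remains open. For $d\ge3$ we determine the order of the surface area of the globule, but not its diameter. We also do not prove self-avoiding walk exponents for $y>y_c$.

\begin{thebibliography}{99}
\bibitem{kpor} J.~Krawczyk, T.~Prellberg, A.~L.~Owczarek and A.~Rechnitzer, Phys. Rev. Lett. \textbf{96}, 240603 (2006); cond-mat/0603459.
\bibitem{bethe} P.~Serra and J.~F.~Stilck, cond-mat/0609518; T.~J.~Oliveira and J.~F.~Stilck, arXiv:1011.3759.
\bibitem{ro} N.~T.~Rodrigues and T.~J.~Oliveira, arXiv:1711.08795.
\bibitem{np} G.~B.~Nguyen and N.~P\'etr\'elis, arXiv:1211.0925; P.~Carmona, G.~B.~Nguyen and N.~P\'etr\'elis, arXiv:1306.4887.
\bibitem{dhp} F.~den Hollander and N.~P\'etr\'elis, arXiv:2612.32509.
\bibitem{pt} N.~P\'etr\'elis and N.~Torri, Ann. Inst. Henri Poincar\'e D \textbf{5}, 387 (2018).
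\bibitem{attr} E.~Bolthausen, Ann. Probab. \textbf{22}, 875 (1994); D.~Ioffe and Y.~Velenik, arXiv:1104.4615.
\bibitem{compete} R.~van der Hofstad and A.~Klenke, Ann. Appl. Probab. \textbf{11}, 1079 (2001); A.~Hammond and T.~Helmuth, arXiv:1712.07673.
\bibitem{bs} R.~Bauerschmidt and G.~Slade, arXiv:1911.00395.
\bibitem{opb} A.~L.~Owczarek, T.~Prellberg and R.~Brak, Phys. Rev. Lett. \textbf{70}, 951 (1993).
\bibitem{ps} S.~A.~Pirogov and Ya.~G.~Sinai, Theor. Math. Phys. \textbf{25}, 1185 (1975); M.~Zahradn\'ik, Commun. Math. Phys. \textbf{93}, 559 (1984).
\bibitem{lmp} J.~L.~Lebowitz, A.~Mazel and E.~Presutti, J. Stat. Phys. \textbf{94}, 955 (1999).
\bibitem{dj} C.~Domb and G.~S.~Joyce, J. Phys. C \textbf{5}, 956 (1972).
\bibitem{links} C.~Benassi and D.~Ueltschi, arXiv:1807.06564; A.~Quitmann and L.~Taggi, arXiv:2201.04047; for non-backtracking loops, F.~Camia and M.~Lis, arXiv:1507.05065.
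\bibitem{kotzig} A.~Kotzig, Mat. \v Casopis \textbf{18}, 76 (1968).
\bibitem{timar} \'A.~Tim\'ar, Proc. Amer. Math. Soc. \textbf{141}, 475 (2013).
\bibitem{shearer} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, J. Combin. Theory A \textbf{43}, 23 (1986).
\end{thebibliography}

\end{document}
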